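\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The best constant and the exact range of attainability for the
Trudinger-Moser inequality involving the $L^n$ norm in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$, let $\alpha_n$ be Moser's constant and let
$\Phi(t)=\sum_{j\ge n-1}t^j/j!$. For $\alpha\ge0$ the supremum
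\[
S(\alpha)=\sup_{\|u\|_{W^{1,n}(\R^n)}=1}\int_{\R^n}
\Phi\Big(\alpha_n|u|^{\frac n{n-1}}\big(1+\alpha\|u\|_n^n\big)^{\frac1{n-1}}\Big)dx
\]
is known to be finite exactly when $\alpha<1$, and to be attained when $\alpha$ is
small. We prove that in every dimension there is a threshold $\alpha^*\in(0.47,1)$ such
that $S(\alpha)$ is attained if and only if $0\le\alpha\le\alpha^*$. For
$\alpha^*\le\alpha<1$ we find the best constant: $S(\alpha)=K_n/(1-\alpha)$, where $K_n$
is given by a Green function and $K_2=4\pi e^{1-2\gamma}$. The proof rests on a two-term
expansion of the Adachi-Tanaka supremum at the critical exponent, which we derive from an
entropy identity without using the Euler-Lagrange equation.

This sharpens the results of Lu and Zhu \cite{LuZhu} and of Nguyen \cite{Nguyen}.
\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded domain. Functions of
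$W_0^{1,n}(\Omega)$ belong to every $L^q(\Omega)$ with $q<\infty$, but they may be
unbounded. Their optimal integrability is described by the inequality of Trudinger
\cite{Trudinger} and Moser \cite{Moser},
\begin{equation}\label{TM}
\sup_{u\in W_0^{1,n}(\Omega),\ \|\nabla u\|_n\le1}\int_\Omega
e^{\alpha_n|u|^{\frac n{n-1}}}dx<\infty,\qquad \alpha_n=n\omega_{n-1}^{\frac1{n-1}},
\end{equation}
where $\omega_{n-1}$ is the area of the unit sphere. The constant $\alpha_n$ cannot be
increased. Nevertheless, Adimurthi and Druet \cite{AD} for $n=2$, and Yang \cite{Yang} for
$n\ge3$, showed that the exponent can be multiplied by $(1+\alpha\|u\|_n^n)^{1/(n-1)}$ as
long as $\alpha$ is below the first Dirichlet eigenvalue of the $n$-Laplacian.

\medskip

On the entire space the exponential is replaced by $\Phi(t)=\sum_{j\ge n-1}t^j/j!$. Adachi
and Tanaka \cite{AT} proved that
\[
AT(\beta)=\sup_{u\in W^{1,n}(\R^n)\setminus\{0\},\ \|\nabla u\|_n\le1}\
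\frac1{\|u\|_n^n}\int_{\R^n}\Phi\big(\beta|u|^{\frac n{n-1}}\big)dx
\]
is finite precisely for $\beta<\alpha_n$. Ruf \cite{Ruf} and Li and Ruf \cite{LiRuf}
reached the exponent $\alpha_n$ by using the full norm
$\|u\|_{W^{1,n}}^n=\|\nabla u\|_n^n+\|u\|_n^n$. Following work of do \'O and de Souza
\cite{dOdS}, Lu and Zhu \cite{LuZhu} and, independently, Nguyen \cite{Nguyen} studied
\begin{equation}\label{defS}
S(\alpha)=\sup_{\|u\|_{W^{1,n}(\R^n)}=1}\int_{\R^n}
\Phi\Big(\alpha_n|u|^{\frac n{n-1}}\big(1+\alpha\|u\|_n^n\big)^{\frac1{n-1}}\Big)dx,
\qquad\alpha\ge0.
\end{equation}
They proved that $S(\alpha)<\infty$ if and only if $\alpha<1$, and that $S(\alpha)$ is
attained for $\alpha$ in some unspecified neighbourhood of $0$. A scaling argument gives
$S(\alpha)\le S(0)/(1-\alpha)$; see \cite{Nguyen}, and also \cite{CLZ}. To our knowledge,
the value of $S(\alpha)$ was not known for any $\alpha<1$, and it was open whether
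extremal functions exist in the whole range $0\le\alpha<1$.

\medskip

In this paper we address both questions. Let $G$ be the positive radial solution of
$-\Delta_nG+G^{n-1}=\delta_0$ in $\R^n$ with finite $W^{1,n}$ norm outside the unit ball,
and define $A$ by
\[
G(x)=-\frac n{\alpha_n}\log|x|+A+o(1)\qquad\text{as }x\to0
\]
(see Lemma \ref{green} and Remark \ref{remG}). Put $H_1=\sum_{j=1}^{n-1}j^{-1}$,
$H_2=\sum_{j=1}^{n-1}j^{-2}$ and
\[
K_n=\frac{\omega_{n-1}}n\,e^{\alpha_nA+H_1},\qquad
b_n=\frac{nH_2}{2(n-1)}+\frac{\alpha_n^{n-1}}{(n-1)!\,K_n}.
\]
The first result gives the best constant.

\begin{theorem}\label{value}
For every $n\ge2$ there is a number $\alpha^*=\alpha^*(n)$ with
\begin{equation}\label{bounds}
\frac{\sqrt{b_n}}{1+\sqrt{b_n}}<\alpha^*<1
\end{equation}
such that $(1-\alpha)S(\alpha)$ is strictly decreasing on $[0,\alpha^*]$, and
\[
S(\alpha)=\frac{K_n}{1-\alpha}\qquad\text{for all }\alpha^*\le\alpha<1.
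\]
\end{theorem}

The same number decides the existence of extremal functions, the endpoint included.

\begin{theorem}\label{attain}
Let $n\ge2$ and $0\le\alpha<1$. Then $S(\alpha)$ is attained if and only if
$\alpha\le\alpha^*$.
\end{theorem}

Since $2b_n>H_2+\frac1{n-1}>\frac{\pi^2}6$, we have
$\alpha^*>\pi/(\pi+\sqrt{12})>0.47$ in every dimension. For $n=2$ the function $G$ is the
Bessel kernel and $A=(\log2-\gamma)/(2\pi)$, where $\gamma$ is Euler's constant. Then
$b_2=1+e^{2\gamma-1}$ and $\alpha^*>0.595$, and for $\alpha^*<\alpha<1$ we obtain
\[
\int_{\R^2}\Big(e^{4\pi u^2(1+\alpha\|u\|_2^2)}-1\Big)dx<\frac{4\pi e^{1-2\gamma}}{1-\alpha}
\qquad\text{whenever }\|u\|_{W^{1,2}(\R^2)}=1,
\]
with a constant that cannot be lowered. We have a variational formula for $\alpha^*$
(Remark \ref{formula}), but neither a closed form nor a numerical upper bound smaller
than $1$.

\medskip

The main step toward these theorems concerns $AT(\beta)$. Cassani, Sani and Tarsi
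\cite{CST} for $n=2$, and Lam, Lu and Zhang \cite{LLZ1} in general, proved that
$AT(\beta)$ lies between two positive multiples of $(1-(\beta/\alpha_n)^{n-1})^{-1}$ when
$\beta$ is close to $\alpha_n$. We need the exact coefficient and the following term.

\begin{theorem}\label{expansion}
As $\beta\uparrow\alpha_n$,
\[
AT(\beta)=\frac{K_n}{1-(\beta/\alpha_n)^{n-1}}+K_n(b_n-1)+o(1).
\]
For $n=2$ this reads $AT(\beta)=\dfrac{16\pi^2e^{1-2\gamma}}{4\pi-\beta}+4\pi+o(1)$.
\end{theorem}

Our proof also applies when $\Phi$ is replaced by $\Psi(t)=\sum_{j\ge n}t^j/j!$, which is
the functional of \cite{dOdS}. For this functional, attainment was asserted in
\cite{dOdS} for all $0\le\alpha<1$ (see also the account in \cite[Section 1]{Nguyen}).
Corollary \ref{corPsi} shows that this holds only up to a threshold smaller than $1$.

\medskip

The study of extremal functions for (\ref{TM}) began with Carleson and Chang \cite{CC},
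who treated balls, and was continued by Flucher \cite{Flucher} and Lin \cite{Lin}. For the
entire space we refer to \cite{Ruf,LiRuf,Ishiwata,LLZ2}, and to \cite{CZZ} for the
uniqueness of the extremals of $AT(\beta)$ in the plane. Three earlier works are especially
close to ours. Mancini and Thizy \cite{MT} discovered that on a bounded planar domain the
Adimurthi-Druet inequality has no extremal when $\alpha$ is near the first eigenvalue.
Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS} found, on the disk and on $\R^2$, the
nonlinearities that separate existence from nonexistence; the term $\frac{nH_2}{2(n-1)}$
of $b_n$ agrees for $n=2$ with their expansion on the disk. Guo and Liu \cite{GL1}
recently considered functionals with a singular weight $|x|^{-\sigma}$, $0<\sigma<n$,
under the constraint $\|\nabla u\|_n^a+\|u\|_q^n\le1$. They computed the first correction
to the corresponding subcritical supremum by blow-up analysis, and for a range of $q$ they
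obtained a threshold in $a$ at which the supremum is still attained. Our overall scheme is
parallel to theirs, but their theorems cover neither the unweighted case nor the
functional in (\ref{defS}). Thresholds for $L^p$-perturbed functionals on $\R^2$ are
studied in \cite{CJLZ,GL2}.

\medskip

The proofs have three ingredients.

\medskip

1. By scaling, in the manner of \cite{CST,LLZ1}, we write $(1-\alpha)S(\alpha)$ as a
constant multiple of $\sup_{0<\eps<1}q_\alpha(\eps)J(\eps)$. Here $q_\alpha$ is
elementary, and $J$ is a normalization of $AT$ that does not depend on $\alpha$.
Concentration corresponds to $\eps\to0$. In this limit $J$ gains a factor $1+b_n\eps$,
while $q_\alpha$ loses a factor $1+(\frac\alpha{1-\alpha})^2\eps$.

\medskip

2. The lower bound for $J$ comes from test functions that join a Liouville bubble to the
Green function, as in \cite{LiRuf,LuZhu}. We keep the quadratic correction produced by the
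bubble. As in \cite{GL1}, we also keep the second Taylor term of $\Phi$, which leads to
attainment at the threshold.

\medskip

3. For the matching upper bound we show that the concentrating part of the functional
comes from a short interval in Moser's variable. On that interval we apply the Gibbs
identity to the normalized integrand. The Gibbs principle, with a remainder of the form
$x-1-\log x$, was used by Li and Sun \cite{LS} in their dual formulation of (\ref{TM}).
Here the remainder serves to determine the variance of the exponent, and this variance
gives the second term of the expansion.

\medskip

Section 2 contains the reduction to one variable and the subcritical maximizers. The test
functions are constructed in Section 3. In Section 4 we prove the upper bound and Theorem
\ref{expansion}. Theorems \ref{value} and \ref{attain} are proved in Section 5. Apart from
the P\'olya-Szeg\H{o} inequality, the arguments are self-contained.

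\medskip

We write $p=\frac n{n-1}$, so that $np=n+p$. The letters $c$ and $C$ stand for positive
constants that depend only on $n$.

\section{The maximizers for the subcritical functionals}

We use Moser's variable. To a radial function $u$ we associate the profile
\[
w(t)=\alpha_n^{1/p}u(x),\qquad |x|=ne^{-t/n},\quad t\in\R.
\]
Then $dx$ becomes $\alpha_n^{n-1}e^{-t}dt$, and for $u\ge0$ we have
\begin{gather*}
\|\nabla u\|_n^n=\cE(w):=\int_\R|w'|^ndt,\qquad
\|u\|_n^n=\cM(w):=\int_\R w^ne^{-t}dt,\\
\int_{\R^n}\Phi(\alpha_nu^p)dx=\alpha_n^{n-1}I(w),\qquad
I(w):=\int_\R\Phi(w^p)e^{-t}dt.
\end{gather*}
Let $X$ be the set of nonnegative, nondecreasing, locally absolutely continuous functions
on $\R$ with $\cE+\cM<\infty$. These are the profiles of the nonnegative, radially
nonincreasing functions of $W^{1,n}(\R^n)$. We have
\[
I(w)=\frac{\cM(w)}{(n-1)!}+I_0(w),\qquad I_0(w):=\int_\R\Psi(w^p)e^{-t}dt.
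\]
The translation $w\mapsto w(\cdot+\tau)$ preserves $\cE$ and multiplies $\cM$, $I$ and
$I_0$ by $e^\tau$. Moreover
\begin{equation}\label{homog}
I_0(\theta w)\ge\theta^{n+p}I_0(w)\qquad\text{for }\theta\ge1.
\end{equation}
For $0<\eps<1$ we define
\[
X_\eps=\{w\in X:\ \cE(w)\le1-\eps,\ \cM(w)=\eps\},\qquad
J(\eps)=\sup_{X_\eps}I,\qquad N=\frac{n-1}\eps,
\]
and we set $J(1)=1/(n-1)!$.

We begin with the Green function.

\begin{lemma}\label{green}
There are a smooth function $g>0$ on $\R$ and a number $a$ such that $g'>0$,
$g(-\infty)=0$, $((g')^{n-1})'=g^{n-1}e^{-t}$, the function $\ell=g/g'$ satisfies
\begin{equation}\label{riccati}
\ell'=1-\frac{\ell^ne^{-t}}{n-1},\qquad 0\le\ell'\le1,
\end{equation}
and, as $t\to+\infty$,
\begin{equation}\label{gasym}
g'=1+O(e^{-t/2}),\qquad g=t+a+O(e^{-t/2}),\qquad \ell=t+a+O(e^{-t/2}).
\end{equation}
Furthermore
\begin{equation}\label{gid}
\int_{-\infty}^t\big((g')^n+g^ne^{-s}\big)ds=g(t)g'(t)^{n-1},\qquad
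\int_\R g^ne^{-t}dt=n-1.
\end{equation}
\end{lemma}

\begin{proof}
The equation in (\ref{riccati}) has the strict subsolution $0$ and the strict
supersolution $\bar\ell(t)=((n-1)e^t)^{1/n}$. The solution $\ell_j$ with $\ell_j(-j)=0$
therefore exists on $[-j,\infty)$, lies between them, and increases with $j$. The limit
$\ell$ is a solution on $\R$ with $0<\ell\le\bar\ell$, so $0\le\ell'\le1$. It follows that
$\ell'=1+O(t^ne^{-t})$ and $\ell=t+a+O(t^ne^{-t})$ at $+\infty$, for some $a$. Put
\[
h(t)=\exp\Big(-\frac1{n-1}\int_t^\infty\ell^{n-1}e^{-s}ds\Big),\qquad g=\ell h.
\]
Then $g'=h$ by (\ref{riccati}), $(h^{n-1})'=g^{n-1}e^{-t}$, and (\ref{gasym}) holds. Since
$(\log g)'\ge1/\bar\ell$, the function $g$ decays faster than any exponential at
$-\infty$. As $g'$ is positive and increasing, also $g'(-\infty)=0$. Now (\ref{gid})
follows by integrating
\[
\big(g(g')^{n-1}\big)'=(g')^n+g^ne^{-t},\qquad
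\big((n-1)(g')^n-g^ne^{-t}\big)'=g^ne^{-t}.\qedhere
\]
\end{proof}

\begin{remark}\label{remG}
The function $G(x)=g(t)/\alpha_n$ satisfies, with $r=|x|$,
\[
\omega_{n-1}r^{n-1}|G'(r)|^{n-1}=g'(t)^{n-1}=1-\int_{B_r}G^{n-1}dx,
\]
so it is the Green function of the introduction. It is unique: outside any ball, two such
solutions minimize the same strictly convex homogeneous energy for their boundary values,
hence are proportional, and the flux at $0$ fixes the factor. We get
$a=\alpha_nA-n\log n$. From now on we write
\[
k=e^{a+H_1}=\alpha_n^{1-n}K_n,\qquad b=b_n=\frac{nH_2}{2(n-1)}+\frac1{(n-1)!\,k}.
\]
\end{remark}

The next estimate is a sharp radial lemma; for $n=2$ compare \cite{IMNS}.

\begin{lemma}\label{radial}
For $w\in X$, $\mu>0$ and $t\in\R$,
\begin{equation}\label{rad1}
w(t)^n\le\ell(t-\log\mu)^{n-1}\int_{-\infty}^t\big((w')^n+\mu w^ne^{-s}\big)ds.
\end{equation}
In particular, for $w\in X_\eps$,
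\begin{equation}\label{rad2}
w(t)^p\le\Big(1+\frac{\mu-1}N\Big)\ell(t-\log\mu).
\end{equation}
\end{lemma}

\begin{proof}
By translation it is enough to prove (\ref{rad1}) for $\mu=1$. For any locally absolutely
continuous $v\ge0$, (\ref{riccati}) and Young's inequality give
\[
(v^n\ell^{1-n})'=n(v/\ell)^{n-1}v'-(n-1)(v/\ell)^n+v^ne^{-t}\le|v'|^n+v^ne^{-t}.
\]
Integrate this for $v=\chi(\cdot+j)w$, where $\chi$ is a cut-off function equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$, and let $j\to\infty$. For (\ref{rad2}), the
integral in (\ref{rad1}) is at most $1+(\mu-1)\eps$, and
$(1+(\mu-1)\eps)^{1/(n-1)}\le1+(\mu-1)/N$ by concavity.
\end{proof}

Let $w\in X_\eps$. By monotonicity, $w(t)^ne^{-t}\le\cM(w)\le1$. This and (\ref{rad2})
with $\mu=\frac12$ give
\begin{equation}\label{dom}
\Psi(w^p)e^{-t}\le Ce^{t/(n-1)}\quad(t\le0),\qquad
e^{w^p-t}\le Ce^{-t/(2N)}\quad(t\ge0).
\end{equation}
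Hence $J(\eps)<\infty$. If $w\in X$ and $0<\cE(w)\le\frac12$, then a translate of
$(2\cE(w))^{-1/n}w$ belongs to $X_{1/2}$. Therefore (\ref{homog}) yields
\begin{equation}\label{small}
I_0(w)\le C\,\cE(w)^{\frac1{n-1}}\cM(w)\qquad\text{for }w\in X,\ \cE(w)\le\tfrac12.
\end{equation}

The following facts are essentially known \cite{Ishiwata,LLZ2,Nguyen}. We include the
short proof.

\begin{lemma}\label{sub}
(i) For $0<\eps<1$, $J(\eps)$ is attained by some $w\in X_\eps$ with $\cE(w)=1-\eps$.

(ii) $J$ is upper semicontinuous on $(0,1]$.

(iii) There is $\eps_0\in(0,1)$ with $J(\eps_0)>J(1)$.
\end{lemma}

\begin{proof}
Write $J_0(\eps)=J(\eps)-\eps/(n-1)!$, which for $\eps<1$ equals $\sup_{X_\eps}I_0>0$. Let
$\eps_j\to\eps\in(0,1)$ and $w_j\in X_{\eps_j}$. The $w_j$ are locally bounded and
equicontinuous. A subsequence converges locally uniformly to some $w\in X$ with
$\cE(w)\le1-\eps$ and $\cM(w)\le\eps$. By (\ref{dom}) and dominated convergence,
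$I_0(w_j)\to I_0(w)$. If $w\ne0$, let $\theta^n=(1-\eps)/\cE(w)\ge1$. Translating
$\theta w$ into $X_\eps$ and using (\ref{homog}), we find
\[
J_0(\eps)\ge\theta^p\frac\eps{\cM(w)}I_0(w).
\]
So in all cases $I_0(w)\le J_0(\eps)$, and equality forces $w\ne0$, $\theta=1$ and
$\cM(w)=\eps$. This proves (i), and (ii) on $(0,1)$. Continuity at $\eps=1$ follows from
(\ref{small}).

For (iii) take $v=(1+e^{-t})^{-2}\in X$. The quotient
\[
B=\frac{\int_\R v^{n+p}e^{-t}dt}{\cE(v)^{1/(n-1)}\cM(v)}
\]
is the same for all positive multiples and translates of $v$. Hence
\[
J(\eps)\ge\frac\eps{(n-1)!}\Big(1+\frac Bn(1-\eps)^{\frac1{n-1}}\Big).
\]
If $n\ge3$, the right side exceeds $J(1)$ for $\eps$ near $1$. If $n=2$, then
$\int v^4e^{-t}dt=\frac17$, $\cE(v)=\frac15$ and $\cM(v)=\frac13$. Thus $B=\frac{15}7>2$,
and the conclusion is the same.
\end{proof}

We now express $S(\alpha)$ through $J$. For $0\le\alpha\le1$ and $0<\eps\le1$ let
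$s\in(0,1]$ be the solution of $\eps=s(1-\alpha+\alpha s)$, and put
\[
q_\alpha(\eps)=\frac{(1-\alpha)(1+\alpha s)}{1-\alpha+\alpha s}=1-\frac{(\alpha s)^2}\eps.
\]
This function is continuous on $[0,1]\times(0,1]$, and $q_1\equiv0$. Since
$\eps=s-\alpha s(1-s)$, the number $s$ is nondecreasing in $\alpha$ for fixed $\eps$.
Hence $q_\alpha(\eps)$ is strictly decreasing in $\alpha$. For $\alpha<1$,
\begin{equation}\label{q}
\frac1{q_\alpha(\eps)}=1+\frac{\alpha^2s}{(1-\alpha)(1+\alpha s)}
\le1+\Big(\frac\alpha{1-\alpha}\Big)^2\eps .
\end{equation}
Thus $q_\alpha$ is nonincreasing in $\eps$. For fixed $\alpha<1$, the two sides of the
inequality in (\ref{q}) differ by $O(\eps^2)$ as $\eps\to0$.

\begin{lemma}\label{reduction}
For $0\le\alpha<1$,
\[
(1-\alpha)S(\alpha)=\alpha_n^{n-1}\sup_{0<\eps<1}q_\alpha(\eps)J(\eps).
\]
Moreover, $S(\alpha)$ is attained if and only if the supremum on the right is attained.
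\end{lemma}

\begin{proof}
Let $\|u\|_{W^{1,n}}=1$, $s=\|u\|_n^n\in(0,1)$ and $\eps=s(1-\alpha+\alpha s)\in(0,1)$.
The function $v=(1+\alpha s)^{1/n}u$ satisfies
\[
\|\nabla v\|_n^n=1-\eps,\qquad \|v\|_n^n=\frac{q_\alpha(\eps)}{1-\alpha}\,\eps,
\]
and the integral in (\ref{defS}) equals $\int\Phi(\alpha_n|v|^p)dx$. By the
P\'olya-Szeg\H{o} inequality, a translate $w$ of the profile of the symmetric decreasing
rearrangement of $|v|$ belongs to $X_\eps$. The integral is then
\[
\alpha_n^{n-1}\frac{q_\alpha(\eps)}{1-\alpha}I(w)
\le\alpha_n^{n-1}\frac{q_\alpha(\eps)}{1-\alpha}J(\eps).
\]
Conversely, given $\eps\in(0,1)$, start from the maximizer in Lemma \ref{sub}(i) and undo
the translation and the multiplication. This gives a function $u$ of norm one for which
equality holds.
\end{proof}

\section{The test function estimate}

In this section we bound $J$ from below. Both here and in Section 4 we use the function
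\[
L(r)=\log\big(1-r^{\frac1{n-1}}\big),\qquad0<r<1,
\]
which belongs to $L^q(0,1)$ for every finite $q$. The beta integral gives
$\int_0^1e^{xL}dr=\prod_{j=1}^{n-1}\frac j{j+x}$ for $x>-1$. Taking logarithms and
differentiating at $x=0$, we get
\begin{equation}\label{moments}
\int_0^1L\,dr=-H_1,\qquad\int_0^1(L+H_1)^2dr=H_2.
\end{equation}

\begin{proposition}\label{lower}
There is $c>0$ such that $J(\eps)\ge k(1+b\eps)+c\eps^p$ for all small $\eps>0$.
\end{proposition}

\begin{proof}
For large $T$ set
\[
\xi(t)=\frac1{1+e^{(t-T)/(n-1)}},\qquad z(t)=\int_{-\infty}^tg'(s)\xi(s)\,ds .
\]
Then $0<z\le g$, $\xi'=-\xi(1-\xi)/(n-1)$ and $\xi=(n-1)(\log(1-\xi))'$. In this proof
$O^*$ denotes a quantity bounded in absolute value by $Ce^{-cT}$, uniformly in $t$.

For $t\le T/2$ we have $\xi=1+O^*$, so $z=(1+O^*)g$ and $z'=(1+O^*)g'$. Also
$(n-1)\log(1-\xi(T/2))=-T/2+O^*$. Using (\ref{gasym}), we obtain
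\begin{equation}\label{z}
z(t)=T+a+(n-1)\log(1-\xi(t))+O^*\qquad\text{for }t\ge T/2,
\end{equation}
and
\[
\int_{T/2}^\infty\xi^ndt=\int_{T/2}^\infty\xi\,dt-(n-1)\int_0^{\xi(T/2)}\frac{1-x^{n-1}}{1-x}dx
=\frac T2-(n-1)H_1+O^*.
\]
Together with (\ref{gid}), this gives
\[
\cM(z)=n-1+O^*,\qquad \Lambda:=\cE(z)+\cM(z)=T+a-(n-1)H_1+O^*.
\]
Hence $w=\Lambda^{-1/n}z$ belongs to $X_\eps$ with
$\eps=\cM(z)/\Lambda=(n-1)/\Lambda+O^*$. This $\eps$ depends continuously on $T$ and tends
to $0$, so it takes all small positive values.

On $(-\infty,T/2]$ we keep the first two terms of $\Phi$:
\begin{equation}\label{outer}
\int_{-\infty}^{T/2}\Phi(w^p)e^{-t}dt
\ge\frac\eps{(n-1)!}+\frac{\Lambda^{-p}}{n!}\int_{-\infty}^0g^{n+p}e^{-t}dt+O^*.
\end{equation}

On $[T/2,\infty)$ we use the variable $r=\xi^{n-1}$, for which $dr=-r(1-\xi)dt$. Put
$Y=(n-1)(L(r)+H_1)$. By (\ref{z}), $z=\Lambda+Y+O^*$ and $|Y|\le C\Lambda$. Since
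$1<p\le2$, the fourth derivative of $(1+x)^p$ is nonnegative. Therefore
\[
(1+x)^p\ge1+px+\frac{p(p-1)}2x^2-\kappa|x|^3\quad(x\ge-1),\qquad
\kappa=\frac{p(p-1)(2-p)}6 .
\]
As $w^p=\Lambda(z/\Lambda)^p$, it follows that
\[
w^p\ge\Lambda+pY+Q+O^*,\qquad
Q=\frac{n(L+H_1)^2}{2\Lambda}-\frac{\kappa|Y|^3}{\Lambda^2}.
\]
From $e^{T-t}=r(1-\xi)^{1-n}$ we get $e^{\Lambda+pY-t}=(1+O^*)\,k\,r(1-\xi)$. We have
$r(T/2)=1+O^*$. The polynomial $e^x-\Phi(x)$ contributes only $O^*$ on $[T/2,\infty)$,
because $w^p\le t+C$ there. Thus $e^Q\ge1+Q$ and (\ref{moments}) give
\begin{equation}\label{inner}
\int_{T/2}^\infty\Phi(w^p)e^{-t}dt\ge k\int_0^{r(T/2)}(1+Q)\,dr+O^*
\ge k\Big(1+\frac{nH_2}{2\Lambda}\Big)-\frac{C\kappa}{\Lambda^2}+O^*.
\end{equation}
Adding (\ref{outer}) and (\ref{inner}), we find
\[
J(\eps)\ge k(1+b\eps)+c\eps^p-C\kappa\eps^2+O^*.
\]
If $n=2$ then $\kappa=0$, and if $n\ge3$ then $p<2$. In both cases the last two terms are
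$o(\eps^p)$, and the proposition follows.
\end{proof}

\section{Concentration analysis}

The purpose of this section is to prove the matching upper bound.

\begin{proposition}\label{upper}
As $\eps\to0$, $J(\eps)\le k(1+b\eps)+o(\eps)$.
\end{proposition}

Throughout the section $\eps$ is small, $N=(n-1)/\eps$, and $w\in X_\eps$ is a maximizer
for $J(\eps)$. By Proposition \ref{lower},
\begin{equation}\label{Ik}
I(w)\ge k.
\end{equation}
All limits are taken as $\eps\to0$.

\subsection{The location of the concentration}

Fix $c_0\ge1$ such that $\ell(t)\le t+c_0$ for $t\ge0$, and put
\[
E(s)=\int_{-\infty}^s\big((w')^n+w^ne^{-t}\big)dt\le1.
\]
By (\ref{rad1}) and H\"older's inequality,
\begin{equation}\label{two}
w(t)\le E(s)^{1/n}(s+c_0)^{1/p}+(1-E(s))^{1/n}(t-s)^{1/p},\qquad0\le s\le t.
\end{equation}
The first lemma is a variant of the level set estimates of Moser \cite{Moser} and Adams
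\cite{Adams}.

\begin{lemma}\label{decay}
Suppose that $\lambda\ge c_0$, $s\ge2^{n+1}\lambda$ and $w(s)^p\ge s-\lambda$. Then
\[
w(t)^p-t\le2^{n+1}\lambda-\frac{t-s}4\qquad\text{for all }t\ge s.
\]
\end{lemma}

\begin{proof}
Put $\sigma=s+c_0$ and $d=t-s$. From (\ref{two}) with $t=s$ we get
$E(s)^{1/(n-1)}\ge1-2\lambda/\sigma$, and so $1-E(s)\le2(n-1)\lambda/\sigma$. Again by
(\ref{two}),
\[
w(t)\le\sigma^{1/p}+\big(2^{n-1}(1-E(s))\big)^{1/n}(d/2)^{1/p}.
\]
H\"older's inequality for sums and $2^n\lambda/\sigma\le\frac12$ now give
\begin{align*}
w(t)^p&\le\big(1+2^{n-1}(1-E(s))\big)^{\frac1{n-1}}\Big(\sigma+\frac d2\Big)\\
&\le\Big(1+\frac{2^n\lambda}\sigma\Big)\Big(\sigma+\frac d2\Big)
\le\sigma+2^n\lambda+\frac{3d}4.
\end{align*}
Subtracting $t=s+d$ proves the lemma.
\end{proof}

\begin{lemma}\label{window}
There is an interval $P=[T,T+M]$, with $\frac12N^{1/4}\le T\le N^2$ and $0<M\le C\log N$,
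such that $|w^p-T|\le C\log N$ on $P$ and
\begin{equation}\label{split}
I(w)\le Z+\frac\eps{(n-1)!}+o(\eps),\qquad Z:=\int_Pe^{w^p-t}dt.
\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{rad2}) with $\mu=\sqrt N$. For $t\le\frac12\log N$ it gives $w^p\le2\ell(0)$,
so that $\Phi(w^p)\le Cw^n$. For $\frac12\log N\le t\le N^{1/4}$ it gives
$e^{w^p-t}\le CN^{-1/2}$. Using also (\ref{dom}), we obtain
\begin{equation}\label{ends}
\int_{-\infty}^{N^{1/4}}\Phi(w^p)e^{-t}dt\le CN^{-1/4},\qquad
\int_{N^2}^\infty e^{w^p-t}dt\le CNe^{-N/2}.
\end{equation}
Let $\lambda=4\log N$, $s_0=2^{n+1}\lambda$ and $M=4(s_0+\lambda)$. If $w^p-t<-\lambda$ on
all of $[s_0,N^2]$, this interval would contribute at most $N^{-2}$ to $I(w)$, and
(\ref{ends}) would contradict (\ref{Ik}). So there is a smallest $T\in[s_0,N^2]$ with
$w(T)^p\ge T-\lambda$. By its minimality and by Lemma \ref{decay},
\begin{equation}\label{sides}
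\int_{s_0}^Te^{w^p-t}dt\le N^{-2},\qquad\int_{T+M}^\infty e^{w^p-t}dt\le4N^{-4}.
\end{equation}
The second bound, (\ref{ends}) and (\ref{Ik}) force $T+M\ge N^{1/4}$, whence
$T\ge\frac12N^{1/4}$. On $P$ we have $T-\lambda\le w^p\le T+M+c_0$.

It remains to treat $(-\infty,s_0]$. By (\ref{two}) with $s=s_0$ and $t=T$,
\[
(1-E(s_0))^{1/n}\ge\Big(1-\frac\lambda T\Big)^{1/p}-\Big(\frac{s_0+c_0}T\Big)^{1/p}\to1.
\]
Thus $v=\min\{w,w(s_0)\}$ satisfies $\cE(v)\le E(s_0)\to0$ and $\cM(v)\le\eps$. By
(\ref{small}),
\[
\int_{-\infty}^{s_0}\Phi(w^p)e^{-t}dt\le I(v)\le\frac\eps{(n-1)!}+o(\eps).
\]
Together with (\ref{sides}), this proves (\ref{split}).
\end{proof}

\subsection{The asymptotic behavior on the concentration interval}

On $P$ we define
\[
\rho=\frac{e^{w^p-t}}Z,\qquad R(t)=\int_t^{T+M}\rho\,ds,\qquad\eta=\frac{R-R^p}\rho .
\]
We write $\av f=\int_Pf\rho\,dt$ and $\Var f=\av{(f-\av f)^2}$. The map $R$ is a $C^1$
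diffeomorphism of $P$ onto $[0,1]$, and it carries $\rho\,dt$ to Lebesgue measure. Set
\[
V=\av{w^p}-\av w^p,\qquad D=\av{\eta-1-\log\eta}\ge0.
\]

\begin{lemma}\label{entropy}
We have $T/N\to1$, $D\le CN^{-1}\log^2N$, and
\begin{equation}\label{logZ}
\log\frac Zk\le(1+o(1))\frac{\Var(w^p)}{2nN}+o(\eps).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\rho$, $\log Z=\av{w^p}-\av t-\av{\log\rho}$. An integration by parts
and (\ref{moments}) give
\begin{gather*}
\av t=T+\int_PR\,dt=T+\int_PR^pdt+\av\eta,\\
\av{\log\rho}=\int_0^1\log(r-r^p)\,dr-\av{\log\eta}=-1-H_1-\av{\log\eta}.
\end{gather*}
We thus have the identity
\begin{equation}\label{identity}
\log Z=H_1+V-D+\Big(\av w^p-T-\int_PR^pdt\Big).
\end{equation}
Next, $\av w=w(T)+\int_PRw'dt$. We bound the first term by (\ref{rad1}) and the second by
H\"older's inequality, and then use H\"older's inequality for sums. Since
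$\cE(w)+\mu\cM(w)\le1+(\mu-1)\eps$, this gives
\begin{equation}\label{mean}
\av w^p\le\Big(1+\frac{\mu-1}N\Big)\Big(\ell(T-\log\mu)+\int_PR^pdt\Big)
\qquad\text{for every }\mu>0.
\end{equation}
We insert (\ref{mean}) into (\ref{identity}) for two values of $\mu$, and use
(\ref{gasym}). The choice $\mu=1$ gives
\begin{equation}\label{mu1}
\log\frac Zk\le V-D+Ce^{-T/2}.
\end{equation}
For $\mu=N/T$ we have $|\log\mu|\le\log N$. The first factor in (\ref{mean}) is
$1+\frac1T-\frac1N$, and the second is $T+O(\log N)$. Since $T\ge\frac12N^{1/4}$, we get
\begin{equation}\label{mu2}
\log\frac Zk\le V+\log\frac TN+1-\frac TN+o(1).
\end{equation}

To estimate $V$, write $w^p=\av{w^p}(1+x)$ on $P$. Then $\av x=0$, and by Lemma
\ref{window} we have $\av{w^p}=T(1+o(1))$ and $\sup_P|x|\to0$. Taylor's formula gives
\[
\av{(1+x)^{1/p}}^p=1-\frac{1+o(1)}{2n}\av{x^2},
\]
and therefore
\begin{equation}\label{V}
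V=(1+o(1))\frac{\Var(w^p)}{2nT}\le\frac{C\log^2N}T\to0.
\end{equation}
By (\ref{Ik}) and (\ref{split}), $\log(Z/k)\ge-C\eps$. So (\ref{mu2}) implies
$\frac TN-1-\log\frac TN\to0$, that is, $T/N\to1$. The other two assertions now follow
from (\ref{mu1}) and (\ref{V}).
\end{proof}

The smallness of $D$ determines the variance.

\begin{lemma}\label{variance}
$\Var(w^p)\to n^2H_2$.
\end{lemma}

\begin{proof}
We regard $t$, $w$ and $\eta$ as functions of $r=R(t)\in(0,1)$, and take all norms on
$(0,1)$. With $\phi(x)=x-1-\log x$ we have
$|x-1|+|\log x|\le C(\phi(x)+\sqrt{\phi(x)})$ for $x>0$. By Lemma \ref{entropy},
\begin{equation}\label{L1}
\|\eta-1\|_1+\|\log\eta\|_1\le C(D+\sqrt D)\le CN^{-1/2}\log N.
\end{equation}
We have
\[
\frac{dt}{dr}=-\frac\eta{r-r^p},\qquad
\frac d{dr}\big((n-1)L-\log r\big)=-\frac1{r-r^p},
\]
and $w^p=\log Z+t+\log r+L-\log\eta$. It follows that $w^p-nL$ differs by a constant from
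\[
f(r)=-\log\eta(r)-\int_{1/2}^r\frac{\eta(x)-1}{x-x^p}\,dx.
\]
Since $x-x^p\ge c\min\{x,1-x\}$, Fubini's theorem and (\ref{L1}) give
\[
\|f\|_1\le\|\log\eta\|_1+\int_0^1|\eta(x)-1|\frac{\min\{x,1-x\}}{x-x^p}\,dx
\le CN^{-1/2}\log N.
\]
The function
\[
f_0=f-\int_0^1f\,dr=\big(w^p-\av{w^p}\big)-n(L+H_1)
\]
satisfies $\|f_0\|_1\le2\|f\|_1$, and $\|f_0\|_3\le C\log N$ by Lemma \ref{window}. Hence
\[
\|f_0\|_2^2\le\|f_0\|_1^{1/2}\|f_0\|_3^{3/2}\le CN^{-1/4}\log^2N\to0.
\]
The lemma now follows from (\ref{moments}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
By (\ref{logZ}) and Lemma \ref{variance},
\[
Z\le k\Big(1+\frac{nH_2}{2(n-1)}\eps\Big)+o(\eps).
\]
Inserting this into (\ref{split}), we get $J(\eps)=I(w)\le k(1+b\eps)+o(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Propositions \ref{lower} and \ref{upper} give
\begin{equation}\label{J}
J(\eps)=k(1+b\eps)+o(\eps)\qquad\text{as }\eps\to0.
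\end{equation}
Let $\eps=1-(\beta/\alpha_n)^{n-1}$. In the definition of $AT(\beta)$ we substitute
$v=(1-\eps)^{1/n}u$, then rearrange and translate the profile. This gives
\[
AT(\beta)=\alpha_n^{n-1}\frac{1-\eps}\eps J(\eps)=\frac{K_n}\eps+K_n(b-1)+o(1).\qedhere
\]
\end{proof}

\section{Existence and nonexistence of extremal functions}

Put $F_\alpha(\eps)=q_\alpha(\eps)J(\eps)$. This function is upper semicontinuous in
$(\alpha,\eps)\in[0,1]\times(0,1]$. For fixed $\eps$ it is continuous and strictly
decreasing in $\alpha$, and $F_1\equiv0$. For fixed $\alpha<1$, (\ref{q}) and (\ref{J})
give
\begin{equation}\label{F}
F_\alpha(\eps)=k+k\Big(b-\Big(\frac\alpha{1-\alpha}\Big)^2\Big)\eps+o(\eps)
\qquad\text{as }\eps\to0.
\end{equation}
Define
\[
\mathcal A=\{\alpha\in[0,1):\ F_\alpha(\eps)\ge k\text{ for some }\eps\in(0,1]\}.
\]

\begin{lemma}\label{criterion}
Let $0\le\alpha<1$. Then $S(\alpha)\ge K_n/(1-\alpha)$, and $S(\alpha)$ is attained if and
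only if $\alpha\in\mathcal A$.
\end{lemma}

\begin{proof}
The inequality follows from Lemma \ref{reduction} and (\ref{F}). Set $F_\alpha(0)=k$. Then
$F_\alpha$ is upper semicontinuous on $[0,1]$ and continuous at $0$, so it has a maximum.
This maximum is not taken at $1$: Lemma \ref{sub}(iii) and the monotonicity of $q_\alpha$
in $\eps$ give $F_\alpha(\eps_0)>F_\alpha(1)$. Hence the maximum equals
$\sup_{(0,1)}F_\alpha$, and it is taken in $(0,1)$ exactly when $\alpha\in\mathcal A$. We
conclude by Lemma \ref{reduction}.
\end{proof}

\begin{proposition}\label{interval}
$\mathcal A=[0,\alpha^*]$ for a number $\alpha^*$ satisfying (\ref{bounds}).
\end{proposition}

\begin{proof}
Let $\underline\alpha=\sqrt b/(1+\sqrt b)$. By (\ref{q}) and Proposition \ref{lower},
\[
F_{\underline\alpha}(\eps)\ge\frac{J(\eps)}{1+b\eps}>k
\]
for small $\eps$. For one such $\eps$, the strict inequality persists when
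$\underline\alpha$ is slightly increased. Hence $\alpha^*:=\sup\mathcal A>\underline\alpha$.
By monotonicity in $\alpha$, we have $[0,\alpha^*)\subset\mathcal A$.

Fix $\bar\alpha\in(\underline\alpha,\alpha^*)$. By (\ref{F}) there is $\delta>0$ such that
$F_{\bar\alpha}<k$ on $(0,\delta)$. Then $F_\alpha<k$ on $(0,\delta)$ for every
$\alpha\ge\bar\alpha$. So for each $\alpha\in[\bar\alpha,\alpha^*)$ there is
$\eps_\alpha\in[\delta,1]$ with $F_\alpha(\eps_\alpha)\ge k$. Let $\eps^*\in[\delta,1]$ be
a limit point of $\eps_\alpha$ as $\alpha\uparrow\alpha^*$. Upper semicontinuity gives
$F_{\alpha^*}(\eps^*)\ge k$. Since $F_1\equiv0$, it follows that $\alpha^*<1$ and
$\alpha^*\in\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{value} and \ref{attain}]
Let $\alpha^*$ be as in Proposition \ref{interval}. Theorem \ref{attain} then follows from
Lemma \ref{criterion}.

For $\alpha^*<\alpha<1$ we have $F_\alpha<k$ on $(0,1]$. Letting $\alpha\downarrow\alpha^*$
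with $\eps$ fixed, we also get $F_{\alpha^*}\le k$. By Lemmas \ref{reduction} and
\ref{criterion}, $S(\alpha)=K_n/(1-\alpha)$ on $[\alpha^*,1)$. Finally, let
$0\le\alpha<\alpha'\le\alpha^*$, and let $\eps\in(0,1)$ be a maximum point of
$F_{\alpha'}$. Then
\[
(1-\alpha)S(\alpha)\ge\alpha_n^{n-1}F_\alpha(\eps)>\alpha_n^{n-1}F_{\alpha'}(\eps)
=(1-\alpha')S(\alpha').
\]
This proves Theorem \ref{value}.
\end{proof}

\begin{remark}\label{formula}
With $y=\alpha s$ we have $q_\alpha(\eps)=1-y^2/\eps$ and $\alpha(\eps+y)=y(1+y)$. Solving
$F_\alpha(\eps)=k$ for $\alpha$, we obtain
\[
\alpha^*=\max_{0<\eps<1}\frac{y(\eps)(1+y(\eps))}{\eps+y(\eps)},\qquad
y(\eps)=\sqrt{\eps\Big(1-\frac k{J(\eps)}\Big)_+}.
\]
\end{remark}

We end with the functional of \cite{dOdS}.

\begin{corollary}\label{corPsi}
Let $S_\Psi(\alpha)$ be the supremum (\ref{defS}) with $\Psi$ in place of $\Phi$, and let
$b'=\frac{nH_2}{2(n-1)}$. There is a number $\alpha^{**}$ with
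$\sqrt{b'}/(1+\sqrt{b'})<\alpha^{**}<\alpha^*$ such that, for $0\le\alpha<1$,
$S_\Psi(\alpha)$ is attained if and only if $\alpha\le\alpha^{**}$. Moreover,
$S_\Psi(\alpha)=K_n/(1-\alpha)$ for $\alpha^{**}\le\alpha<1$.
\end{corollary}

\begin{proof}
On $X_\eps$ the functionals $I$ and $I_0$ differ by the constant $\eps/(n-1)!$, so they
have the same maximizers. Lemma \ref{reduction} therefore holds for $S_\Psi$, with $J$
replaced by $J_0(\eps)=J(\eps)-\eps/(n-1)!$. The function $J_0$ is upper semicontinuous on
$(0,1]$, and $J_0>0=J_0(1)$ on $(0,1)$. It satisfies Propositions \ref{lower} and
\ref{upper} with $b'$ in place of $b$. These are the only properties of $J$ used in this
section, so we obtain a threshold $\alpha^{**}$ as before. For some $\eps$ we have
$q_{\alpha^{**}}(\eps)J_0(\eps)\ge k$. Hence $F_{\alpha^{**}}(\eps)>k$, which gives
$\alpha^{**}<\alpha^*$.
\end{proof}

\end{document}
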